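# Kepler problems with magnetic charges for all unitary lowest weight representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng attached a quantum Kepler problem to each nontrivial scalar-type unitary lowest weight representation of the conformal group of a simple Euclidean Jordan algebra. We remove the scalar hypothesis. Every nontrivial irreducible unitary lowest weight representation, singular or not, is the space of bound states of an explicit magnetic Schrödinger operator on a vector bundle over a cone. We determine the whole spectrum, decide exactly when the operator is a Friedrichs extension, and integrate the Lenz symmetry at both negative and positive energy.

## 1. Introduction

Let $V$ be a simple Euclidean Jordan algebra of rank $\rho$ and degree $\delta$, and let $G$ be its simply connected conformal group. Put
$$\mathcal W=\{\tfrac\delta2,\,2\tfrac\delta2,\dots,(\rho-1)\tfrac\delta2\}\cup\big((\rho-1)\tfrac\delta2,\infty\big).$$
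For $\nu\in\mathcal W$, Meng [M1] defines a scalar Schrödinger operator on a cone in $V$. His main theorem says that its bound state energies are $-\frac12(I+\nu\rho/2)^{-2}$, $I=0,1,\dots$, and that its bound states realize the scalar-type lowest weight representation $\Pi_\nu$ of $G$. In the 2011 text no operator domain is fixed, completeness of the list of eigenvalues is only asserted, and the realization rests on an unproved Laguerre identity.

**Other known results.**

- Non-scalar representations have been realized by magnetic Kepler problems on cones of *rank one*: the generalized MICZ problems [MZ] and the $O(1)$, $U(1)$ and $Sp(1)$ problems [M4]. Classical counterparts are in [BM]. Meng announces in [M3] that rank one yields exactly the representations of minimal positive Gelfand–Kirillov dimension, and no magnetic problem for the exceptional algebra.
- A formal universal Hamiltonian and Lenz vector are defined in [M2].
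- For $V=\mathbb R$, Bai, Ma and Meng [BMM] treat all lowest weight representations, including the self-adjoint extension and both signs of the energy.
- Clerc [C1, C2] and Hilgert–Neeb [HN] study $L^2$-models of lowest weight representations defined by operator-valued measures. For the Lie algebra action, see [Mö] in the scalar case and [FÓØ] for the holomorphic discrete series.

**What is new.** The theorem below covers all nontrivial irreducible unitary lowest weight representations, on cones of every rank, with closed formulas for the gauge field and the potential. To my knowledge, no such result was available for non-scalar representations on cones of rank at least two. Even in the scalar case, it adds to [M1] a sharp Friedrichs criterion, the continuous spectrum and the symmetry of scattering states. Section 8 gives magnetic problems for the exceptional algebra.

The $L^2$-model of Section 3 is essentially Clerc's; I derive the precise form needed. The connection is a Jordan-algebraic form of Uhlmann's connection on density matrices. The dilation argument of Section 5 goes back to Barut and Kleinert [BK].

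## 2. Statement of the result

### Cones

We use the standard facts in [FK]. Put $(u,v)=\operatorname{tr}(uv)$ and $r(x)=\operatorname{tr}x$. This differs from [M1] by a rescaling of $x$ by $\rho$. For $V=\mathbb R$ take $\delta=1$.

Let $e$ be the unit, $\{e_\alpha\}$ an orthonormal basis, and $L_u$ multiplication by $u$. Put $S_{uv}=[L_u,L_v]+L_{uv}$ and $\{uvw\}=S_{uv}w$. Let $\tilde L$ be the simply connected group of $\mathfrak{str}=\mathfrak{der}\oplus L_V$, and let $K\subset\tilde L$ be the analytic subgroup of $\mathfrak{der}$.

The closed symmetric cone is the union of the $\tilde L$-orbits $\mathcal C_0,\dots,\mathcal C_\rho$. Given a Jordan frame $(c_i)$, the points of $\mathcal C_k$ are $x=\kappa\sum_{i\le k}a_ic_i$ with $\kappa\in K$ and $a_i>0$. Put $x^{-1}=\kappa\sum_{i\le k}a_i^{-1}c_i$.

The tangent space at $x$ is $\operatorname{Im}L_x$, of dimension $d_k$. Let $P_x$ be the orthogonal projection onto it. Let $L_x^{-1}$ be the inverse of $L_x$ on it, extended by zero on $\ker L_x$. Put
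$$\gamma_x(w,w')=(w,L_x^{-1}w').$$
Meng's canonical metric is $r\gamma$. The symbols $\mathrm{vol}$, $\Delta\le0$ and $\nabla^*$ refer to $r\gamma$.

Let $\mu_k$ be the Riesz measure of parameter $k\delta/2$. It lives on $\mathcal C_k$, and $e^S$ scales it by $\exp(\frac{k\delta}2\operatorname{tr}(Se))$ for $S\in\mathfrak{str}$. Let $\mathrm{vol}_E$ be Euclidean surface measure. Up to constants ([FK], [AU], [M1, Appendix A]),
$$d\mu_k=\prod_i a_i^{\frac\delta2(\rho-k+1)-1}\prod_{i<j}|a_i-a_j|^\delta\,da\,d\kappa=\prod_i a_i^{-b}\,\mathrm{vol}_E,\qquad b=1+\tfrac\delta2(\rho-k-1).\tag{1}$$
Since $\mathrm{vol}=r^{d_k/2}\det(L_x|_{\operatorname{Im}L_x})^{-1/2}\mathrm{vol}_E$, for $k\geq1$ we may normalize $\mu_k$ so that
$$r\,d\mu_k=\omega^2\,\mathrm{vol},\qquad \omega^4=r^{2-d_k}\prod_i a_i^{\delta-1}\prod_{i<j}(a_i+a_j)^\delta.\tag{2}$$

### Representations

The Lie algebra $\mathfrak g$ of $G$ is spanned by $\mathfrak{str}$ and elements $X_u,Y_u$, as in [M1]. For a unitary representation $(\Pi,\mathcal H)$ put $B_u=i\,d\Pi(X_u)$, $R_u=i\,d\Pi(Y_u)$ and $\hat S=d\Pi(S)$. The $B_u$ commute, the $R_u$ commute, and
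$$[B_u,R_v]=2\hat S_{uv},\qquad[\hat S,B_u]=B_{Su},\qquad[\hat S,R_u]=-R_{S^*u}.\tag{3}$$
Put
$$N_u=\tfrac12(B_u+R_u),\qquad T_u=\tfrac12(B_u-R_u),\qquad E_u^\pm=T_u\mp\hat L_u,$$
and omit the subscript when $u=e$. Then $[N_u,E_v^\pm]=\pm E^\pm_{uv}$. Together with $\mathfrak{der}$, the $iN_u$ represent the maximal compact subalgebra $\mathfrak u$, and the $iT_u$ represent a copy of $\mathfrak{str}$. These subalgebras commute with $N$ and $T$ respectively. The dilations $D_s=\Pi(\exp(\log s\,L_e))$ satisfy
$$D_s^{-1}B_uD_s=s^{-1}B_u,\qquad D_s^{-1}R_uD_s=sR_u.\tag{4}$$

From now on $\Pi$ is nontrivial, irreducible and of lowest weight, meaning that $N$ is bounded below. The following facts are standard [EHW].

- $N$ has eigenvalues $n_I=n_0+I$, $I\geq 0$, with nonzero finite-dimensional eigenspaces $\mathcal H_I$.
- $F=\mathcal H_0$ is $\mathfrak u$-irreducible, and $\mathcal H_I$ is spanned by the spaces $E^+_{u_1}\cdots E^+_{u_I}F$.
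- The algebraic sum $\mathcal H_{\rm fin}$ of the $\mathcal H_I$ is a dense irreducible $\mathfrak g$-module of analytic vectors.

By (3), the formula $\tau(Z+L_u)=(\hat Z+N_u)|_F$, for $Z\in\mathfrak{der}$, defines an irreducible representation of $\mathfrak{str}$, hence of $\tilde L$. It satisfies $\tau(S^*)=\tau(S)^*$. Define
$$\nu=\text{the least eigenvalue of }2\tau(L_c),$$
where $c$ is any primitive idempotent. For $\Pi_\nu$ one has $\tau(L_u)=\frac\nu2\operatorname{tr}u$, so the notation is consistent.

### The Hamiltonian

Section 3 shows that $\nu\in\mathcal W$. Put $k=2\nu/\delta$ if $\nu\le(\rho-1)\delta/2$, and $k=\rho$ otherwise. Section 3 also gives a unique smooth function $m$ on $\mathcal C_k$, with positive semidefinite values in $\operatorname{End}F$, such that
$$\int_{\mathcal C_k}e^{-2(x,\exp u)}m(x)\,d\mu_k(x)=e^{-2\tau(L_u)}\qquad(u\in V).\tag{5}$$
It has constant rank. Let $\mathcal E$ be the Hermitian bundle with fibres $F/\ker m(x)$ and metric $\langle f,m(x)f'\rangle$. Write $[\phi]$ for the section defined by an $F$-valued function $\phi$. Put $\Theta(u)=\tau(L_u)-\frac{k\delta}4\operatorname{tr}u$ and define
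$$\nabla_w[\phi]=\big[\partial_w\phi+\Theta(L_x^{-1}w)\phi\big],\tag{6}$$
$$U(x)=\sum_\alpha\Theta(e_\alpha)\Theta(L_x^{-1}e_\alpha)-b\,\Theta(x^{-1}),\tag{7}$$
$$H=\frac12\nabla^*\nabla+\frac{\Delta\omega}{2\omega}+\frac U{2r}-\frac1r.\tag{8}$$
Finally, let
$$\mathcal L=L^2(\mathcal C_k,\mathcal E;\mathrm{vol}),\qquad \mathcal D=\{\omega[\phi]:\phi\in C_c^\infty(V,F)\}.$$
The functions $\phi$ here need not vanish at the boundary of $\mathcal C_k$.

**Theorem.** *Let $\Pi$ be any nontrivial irreducible unitary lowest weight representation of $G$.*

**(A) Geometry.** *Formula (6) defines a unitary connection on $\mathcal E$, and (7) defines a Hermitian endomorphism of $\mathcal E$. The representation $\Pi$ is realized on $L^2(\mathcal C_k,\mathcal E;\mathrm{vol}/r)$. There $\mathfrak g$ acts by differential operators, $R_u=(x,u)$, and $H=R^{-1}(\frac12B-1)$.*

**(B) Self-adjointness.** *The quadratic form of $H$ on $\mathcal D\subset\mathcal L$ is bounded below and closable. Its self-adjoint operator $\mathbf H$ is the Friedrichs extension of $H|_{C_c^\infty(\mathcal C_k,\mathcal E)}$ if and only if*
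$$\nu\notin\big((\rho-1)\tfrac\delta2,\ (\rho-1)\tfrac\delta2+1\big).$$

**(C) Spectrum.** *The eigenvalues of $\mathbf H$ are exactly $-1/(2n_I^2)$, $I\ge0$. The rest of the spectrum is $[0,\infty)$ and is purely absolutely continuous.*

**(D) Bound states.** *Identify fibres along rays by parallel transport. Then*
$$(\Phi_-\xi)(x)=n_I^{-(d_k+1)/2}\,\xi(x/n_I),\qquad\xi\in\mathcal H_I,$$
*defines a unitary map from $\mathcal H$ onto the space of bound states, which therefore realizes $\Pi$. As a module for $\mathfrak u_{\mathbb C}\cong\mathfrak{str}_{\mathbb C}$, the $I$-th eigenspace is*
$$\mathcal P_I(V,F)\big/\{p: mp=0\text{ on }\mathcal C_k\}.$$
*Here $\mathcal P_I(V,F)$ denotes the homogeneous $F$-valued polynomials of degree $I$, on which $S$ acts by $\partial_{S^*x}+\tau(S)$.*

**(E) Hidden symmetry.** *Let $\mathcal H^+$ be the positive spectral subspace of $T$. Then $\Phi_-$ extends to a $K$-equivariant unitary map $\Phi=\Phi_-\oplus\Phi_+:\mathcal H\oplus\mathcal H^+\to\mathcal L$ with*
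$$\Phi^{-1}\mathbf H\Phi=(-\tfrac12N^{-2})\oplus\tfrac12T^{-2}.$$
*The Lenz operator $A_u=\frac12B_u-R_uH$ on $C_c^\infty(\mathcal C_k,\mathcal E)$ has the self-adjoint extension*
$$\mathbf A_u=\Phi\,(N^{-1}N_u\oplus T^{-1}T_u)\,\Phi^{-1}.$$
*Hence $\mathfrak{der}$ and the operators $i|2\mathbf H|^{-1/2}\mathbf A_u$ integrate to a unitary representation of the simply connected group of $\mathfrak u$ on bound states, and of $\tilde L$ on scattering states.*

Products of commuting self-adjoint operators are understood through the joint spectral theorem.

**The class of representations cannot be enlarged.** In any unitary representation, $B=e^{i\pi N}Re^{-i\pi N}$. If $R$ is to be a radius, then $R\ge0$, so $B\ge0$ and $N\ge0$. An irreducible representation with this property is therefore of lowest weight.

**Special cases.** For $\Pi_\nu$ the bundle has a parallel unit section. One finds $U=0$ if $k<\rho$. If $k=\rho$, then
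$$U=\tfrac14\big((\nu-\dim V/\rho)^2-(\delta/2-1)^2\big)\operatorname{tr}x^{-1}.$$
So (8) is Meng's Hamiltonian. For $V=\mathrm{Herm}_2(\mathbb C)$, $\nu=1$ and $F=S^j\mathbb C^2$, formula (7) gives $U=j^2/(4r)$, the MICZ term of charge $j/2$.

## 3. The $L^2$-model

By (4) and $N\ge n_0$,
$$sB+s^{-1}R\ge2n_0\qquad(s>0)\tag{9}$$
on smooth vectors. Multiplying by $s$ and letting $s\to0$ gives $R\ge0$. Conjugating by $\tilde L$ gives $R_v\ge0$ for $v\in\mathcal C_\rho$. By self-duality of the cone, the joint spectral measure $\mathsf P$, defined by $R_v=\int(x,v)\,d\mathsf P(x)$, lives on the closed cone.

Define a locally finite $\operatorname{End}F$-valued measure $M$ on $V$ by
$$\langle f,dM\,f'\rangle=e^{2r}\langle f,d\mathsf P\,f'\rangle.$$
For scalar $\phi$ and $f\in F$, put $J(\phi f)=\int e^r\phi\,d\mathsf P\,f$. This extends to an isometry $J:L^2(M)\to\mathcal H$.

**Lemma 1.** *$J$ is unitary. If $\phi\in C_c^\infty(V,F)$, or if $e^r\phi$ is a polynomial, then $J\phi$ is a smooth vector. On such $\phi$, the operators $R_u$, $\hat S$ and $B_u$ correspond respectively to*
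$$(x,u),\qquad-\partial_{Sx}-\tau(S^*),\qquad\mathcal B_u=-\sum_{\alpha,\beta}(x,\{e_\alpha ue_\beta\})\partial_\alpha\partial_\beta-2\sum_\alpha\tau(S_{e_\alpha u})\partial_\alpha.$$

*Proof.* Let $f\in F$. Since $E_u^-f=0$,
$$B_uf=2\tau(L_u)f-R_uf,\qquad\hat Sf=R_{S^*e}f-\tau(S^*)f.$$
By (3),
$$e^{iR_v}\hat Se^{-iR_v}=\hat S+iR_{S^*v},\qquad e^{iR_v}B_ue^{-iR_v}=B_u-2i\hat S_{uv}+R_{\{vuv\}}.$$
With $z=e+iv$, these identities give
$$\hat Se^{-iR_v}f=e^{-iR_v}\big(R_{S^*z}-\tau(S^*)\big)f,\qquad B_ue^{-iR_v}f=e^{-iR_v}\big(2\tau(S_{zu})-R_{\{zuz\}}\big)f.$$
As $e^{-iR_v}f=J(e^{-(x,z)}f)$, this proves the formulas for $\phi=e^{-(x,z)}f$.

Since $\operatorname{Ad}(\exp Y_v)$ is polynomial in $v$, the map $v\mapsto e^{-iR_v}f$ into the Fréchet space of smooth vectors is smooth and of polynomial growth. Differentiating at $v=0$ proves the assertions when $e^r\phi$ is a polynomial. Integrating against Schwartz functions of $v$ proves them for $\phi\in C_c^\infty$.

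Thus $J(e^{-r}\cdot\text{polynomials})$ is a nonzero submodule of $\mathcal H_{\rm fin}$. It therefore equals $\mathcal H_{\rm fin}$, and $J$ is onto. ∎

For $g\in\tilde L$ put $(g\phi)(x)=\tau(g)^{*-1}\phi(g^{-1}x)$. For $\phi\in C_c^\infty$, Lemma 1 shows that $s\mapsto\Pi(e^{-sS})J(e^{sS}\phi)$ has zero derivative. So $J$ intertwines the two actions of $\tilde L$. Unitarity now gives
$$M(g\,\cdot)=\tau(g)M(\cdot)\tau(g)^*.$$

For $0\le l\le\rho$ put $\tau_l(S)=\tau(S)-\frac{l\delta}4\operatorname{tr}(Se)$. This is a representation, because $\operatorname{tr}(Se)$ is proportional to the trace of $S$ on $V$. The measure $\operatorname{Tr}M$ is quasi-invariant, so $M|_{\mathcal C_l}=m_l\mu_l$, where
$$m_l(gx)=\tau_l(g)\,m_l(x)\,\tau_l(g)^*.\tag{10}$$
At first (10) holds almost everywhere for each $g$. Averaging against a test function on $\tilde L$ gives a smooth version of $m_l$, for which it holds everywhere.

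**Lemma 2.** *Suppose $m_l\ne0$.*

(a) *If $l<\rho$, then $\nu=l\delta/2$, and $m_l(x)\tau_l(L_u)=0$ whenever $ux=0$.*

(b) *If $l=\rho$, then $\nu>(\rho-1)\delta/2$.*

*Proof.* Let $c$ be a primitive idempotent. By the Peirce rules, $\operatorname{ad}L_c$ splits $\mathfrak{str}$ as $\mathfrak l_-\oplus\mathfrak l_0\oplus\mathfrak l_+$, with eigenvalues $-\frac12,0,\frac12$. Moreover $\mathfrak l_+^*=\mathfrak l_-$.

Let $F_c$ be the $\nu$-eigenspace of $2\tau(L_c)$. It is stable under $\mathfrak l_0$ and killed by $\mathfrak l_-$. By irreducibility it generates $F$ under $\mathfrak l_+$. This has two consequences.

1. A vector killed by $\mathfrak l_-$ is orthogonal to $\tau(\mathfrak l_+)F=F_c^\perp$, so it lies in $F_c$.
2. $F_c$ generates $F$ under $\mathfrak{der}$. Indeed, $S-S^*\in\mathfrak{der}$ for $S\in\mathfrak l_+$, and one inducts on the eigenvalue of $\tau(L_c)$.

(a) Write $m=m_l(x)$. If $Sx=0$, differentiating (10) gives
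$$\tau_l(S)m+m\tau_l(S)^*=0.$$
For $S=L_u$ with $ux=0$, the Hermitian matrix $\tau_l(L_u)$ thus anticommutes with $m\ge0$. It commutes with $m^2$, hence with $m$, so its product with $m$ is zero.

Now choose $c$ with $cx=0$. Then $\operatorname{Im}m\subset\ker\tau_l(L_c)$. Every $S\in\mathfrak l_-$ kills $x$, because $L_c$ has no negative eigenvalue. Hence $\tau_l(S)=\tau(S)$ preserves $\operatorname{Im}m$. It also lowers the eigenvalue of $\tau_l(L_c)$, so it kills $\operatorname{Im}m$. By consequence 1, $\operatorname{Im}m\subset F_c$, and therefore $\nu=l\delta/2$.

(b) By (10), $m_\rho(e)$ commutes with $\tau(\mathfrak{der})$. By consequence 2 it does not vanish on $F_{c_\rho}$. So there is a joint eigenvector $f$ with
$$2\tau(L_{c_i})f=\nu_if,\qquad \nu_\rho=\nu,\qquad m_\rho(e)f\neq0.$$
Applying (10) with $g=\exp\sum\log a_i\,L_{c_i}$ gives
$$\big\langle f,m_\rho\big(\textstyle\sum a_ic_i\big)f\big\rangle=\langle f,m_\rho(e)f\rangle\prod_i a_i^{\nu_i-\rho\delta/2}.\tag{11}$$
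The function $\operatorname{Tr}m_\rho$ is $K$-invariant and $\mu_\rho$-integrable on bounded sets. By (1) and (11), $a^{\nu-(\rho-1)\delta/2-1}$ must be integrable at $a=0$. ∎

The conditions on $\nu$ in Lemma 2 exclude one another, so exactly one $m_l$ is nonzero. It is not $m_0$: otherwise all $R_v$ would vanish, and $\Pi$ would be trivial because $\mathfrak g$ is simple. Hence $\nu\in\mathcal W$ and $M=m\mu_k$, with $k$ as in Section 2. Also
$$n_0=\sum_i\tau(L_{c_i})\ge\rho\nu/2>0.$$
Formula (5) follows from $\int e^{-2r}dM=1$ and covariance under $g=e^{-L_u}$. It determines $m$ by uniqueness of Laplace transforms. By (10), $m$ has constant rank. We have shown that
$$\mathcal H=L^2(\mathcal C_k,\mathcal E;\mu_k).$$

## 4. Proof of (A)

If $\phi\in C_c^\infty(V,F)$ and $[\phi]=0$, then $J\mathcal B_u\phi=B_uJ\phi=0$. By continuity $[\mathcal B_u\phi]=0$ everywhere on $\mathcal C_k$. So $\mathcal B_u$ descends to a differential operator on $\mathcal E$, as do the other operators of Lemma 1.

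**The connection.** By (10), $\tilde L$ acts on $\mathcal E$ by the fibrewise unitary maps $[f]_x\mapsto[\tau_k(g)^{*-1}f]_{gx}$. Differentiating along $e^{sL_u}$ shows that
$$[\phi]\mapsto[\partial_{ux}\phi+\Theta(u)\phi]$$
is a well-defined metric derivation along the vector field $x\mapsto ux$. By Lemma 2(a),
$$\Theta(u)F\subset\ker m(x)\qquad\text{for }u\in\ker L_x.\tag{12}$$
So its value at $x$ depends only on the tangent vector $ux$. Hence (6) is a unitary connection.

**Its Laplacian.** Let $\Box$ be the operator defined on compactly supported sections by
$$\int\langle\psi,\Box\psi\rangle\,d\mu_k=\int|\nabla\psi|_\gamma^2\,d\mu_k.$$
Since $\nabla$ is unitary, in local coordinates $\Box=-\mu^{-1}\nabla_i\,\mu\gamma^{ij}\nabla_j$, where $\mu$ is the density of $\mu_k$. This expression does not involve the fibre metric, so we may compute it on $F$-valued representatives.

The connection form is $\sum_\alpha\Theta(e_\alpha)\theta_\alpha$, where $\theta_\alpha(w)=(e_\alpha,L_x^{-1}w)$. The $\gamma$-dual of $\theta_\alpha$ is the vector field $P_xe_\alpha$, and $\gamma^{-1}(\theta_\alpha,\theta_\beta)=(e_\alpha,L_x^{-1}e_\beta)$. Therefore
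$$\Box=\Box_0-2\sum_\alpha\Theta(P_xe_\alpha)\partial_\alpha-\sum_\alpha\operatorname{div}_{\mu_k}(P_xe_\alpha)\,\Theta(e_\alpha)-\sum_\alpha\Theta(e_\alpha)\Theta(L_x^{-1}e_\alpha),\tag{13}$$
where $\Box_0\phi=-\operatorname{div}_{\mu_k}\big(\sum_\alpha(\partial_\alpha\phi)\,e_\alpha x\big)$ is the scalar operator.

Relative invariance of $\mu_k$ gives $\operatorname{div}_{\mu_k}(ux)=\frac{k\delta}2\operatorname{tr}u$. Hence
$$\Box_0=-\sum_{\alpha,\beta}(x,e_\alpha e_\beta)\partial_\alpha\partial_\beta-\frac{k\delta}2\sum_\alpha\operatorname{tr}(e_\alpha)\partial_\alpha,\qquad\mathcal B_e=\Box_0-2\sum_\alpha\Theta(e_\alpha)\partial_\alpha.\tag{14}$$

For constant $w\in V$, the Euclidean surface divergence of $P_xw$ is $(\mathbf h,w)$. Here $\mathbf h$ is the mean curvature vector, which is normal and so lies in $\ker L_x$. The Euclidean gradient of $\sum\log a_i$ is $x^{-1}$. By (1),
$$\operatorname{div}_{\mu_k}(P_xw)=(\mathbf h-b\,x^{-1},w).$$
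Substitute this in (13). By (12), modulo $\ker m(x)$ we may drop $\Theta(\mathbf h)$ and replace $\Theta(P_xe_\alpha)$ by $\Theta(e_\alpha)$. Comparison with (14) gives
$$[\mathcal B_e\phi]=\Box[\phi]+[U\phi].\tag{15}$$
Both $\mathcal B_e$ and $\Box$ act on $\mathcal E$ and are symmetric. So $U$ descends to a Hermitian endomorphism of $\mathcal E$.

By (2), multiplication by $\omega$ is unitary from $L^2(\mu_k)$ to $L^2(\mathrm{vol}/r)$, and $r^{-1}\Box=\omega^{-2}\nabla^*\omega^2\nabla$. Hence
$$\omega\,(r^{-1}\Box)\,\omega^{-1}=\nabla^*\nabla+\Delta\omega/\omega.$$
Together with (15), this proves (A). ∎

## 5. The operator $\mathbf H$ and its bound states

Identify $\mathcal H$ with $L^2(\mathcal E;\mathrm{vol}/r)$. Unmarked inner products are those of $\mathcal H$, so $\|\psi\|_{\mathcal L}=\|R^{1/2}\psi\|$. Let $Q=\operatorname{Dom}N^{1/2}$, with norm $\|N^{1/2}\psi\|$.

Let $p$ be a polynomial, and let $\chi\in C_c^\infty(V)$ equal $1$ near $0$. By Lemma 1 and dominated convergence, $J(\chi(x/n)e^{-r}p)\to J(e^{-r}p)$ in the graph norm of $N$. So $\mathcal D$ is dense in $Q$. Consequently
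$$\|B^{1/2}\psi\|^2+\|R^{1/2}\psi\|^2=2\|N^{1/2}\psi\|^2\qquad(\psi\in Q).$$
It follows that $Q$ embeds continuously and injectively in $\mathcal L$, and that each $D_s$ preserves $Q$.

By (A), the form of $H$ on $\mathcal D$ is
$$h(\psi)=\tfrac12\|B^{1/2}\psi\|^2-\|\psi\|^2.$$
Taking $s=n_0/2$ in (9) gives $1\le\frac14B+n_0^{-2}R$. Therefore
$$\tfrac12\|N^{1/2}\psi\|^2\le h(\psi)+(n_0^{-2}+\tfrac14)\|\psi\|^2_{\mathcal L}\le C\|N^{1/2}\psi\|^2.$$
So $h$ is bounded below and closable, and its closure has domain $Q$. This defines $\mathbf H$.

Let $s>0$. A vector $\psi\in Q$ satisfies $\mathbf H\psi=-\psi/(2s^2)$ exactly when $\frac12(B+s^{-2}R)\psi=\psi$ in the sense of forms on $Q$. Writing $\psi=D_s\xi$ and using (4), this becomes $N\xi=s\xi$. Thus the negative eigenvalues are exactly $-1/(2n_I^2)$, with eigenspaces $D_{n_I}\mathcal H_I$.

We have $R=N-\frac12(E^++E^-)$, and $E^\pm$ shift $I$ by $\pm1$. So for $\xi\in\mathcal H_I$,
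$$\|D_{n_I}\xi\|_{\mathcal L}^2=n_I\langle\xi,R\xi\rangle=n_I^2\|\xi\|^2.$$
Distinct eigenspaces of $\mathbf H$ are orthogonal. Hence $\Phi_-\xi=n_I^{-1}D_{n_I}\xi$ is unitary onto the closed span of the negative eigenspaces. Section 7 shows that there are no other eigenvalues.

By construction of $\nabla$, dilations act on $\mathcal E$ by parallel transport along rays. The measure $\mathrm{vol}/r$ is homogeneous of degree $d_k-1$, so $D_s\xi(x)=s^{-(d_k-1)/2}\xi(x/s)$. This gives the formula in (D).

Finally, send $p\in\mathcal P_I(V,F)$ to the $\mathcal H_I$-component of $J(e^{-r}p)$. Since $R_u=N_u-\frac12(E_u^++E_u^-)$, this map is
$$(x,u_1)\cdots(x,u_I)f\longmapsto(-\tfrac12)^IE^+_{u_1}\cdots E^+_{u_I}f.$$
It is equivariant and onto. By induction, polynomials of degree less than $I$ give exactly $\bigoplus_{I'<I}\mathcal H_{I'}$. So $p$ is in the kernel if and only if $m(p-p')=0$ on $\mathcal C_k$ for some $p'$ of lower degree. Since $\tau_k(L_e)$ is scalar, $m$ is homogeneous, and this condition is equivalent to $mp=0$. This proves the description of the eigenspaces in (D). ∎

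## 6. The Friedrichs criterion

Work in $L^2(\mathcal E;\mu_k)$ and write $\mathcal B=\Box+U$. Let $Q_0$ be the closure of $C_c^\infty(\mathcal C_k,\mathcal E)$ in $Q$. By Section 5, $\mathbf H$ is the Friedrichs extension exactly when $Q_0=Q$. Put
$$\sigma=\nu-\tfrac{k\delta}2+\tfrac\delta2(\rho-k+1).$$
If $k<\rho$, then $\sigma\ge\delta\ge1$. If $k=\rho$, then $\sigma=\nu-(\rho-1)\delta/2>0$. So we must show that $Q_0=Q$ if and only if $\sigma\ge1$.

Fix a smooth $\eta:\mathbb R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.

**Lemma 3.** *Let $\psi$ be a smooth section with bounded support such that $\psi,\mathcal B\psi\in L^2(\mu_k)$. If $\int_{\min a_i\le\varepsilon}|\psi|^2d\mu_k=O(\varepsilon)$, then $\psi\in Q_0$.*

*Proof.* The symmetric function $\chi=\prod_{i\le k}\eta(a_i/\varepsilon)$ is smooth on $\mathcal C_k$, and $\chi\psi$ has compact support. We have $|d\chi|^2_\gamma=\sum a_i(\partial\chi/\partial a_i)^2\le C/\varepsilon$, and $d\chi$ vanishes unless $\min a_i\le2\varepsilon$. The identity
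$$\langle\chi\psi,\mathcal B\chi\psi\rangle=\operatorname{Re}\langle\chi^2\psi,\mathcal B\psi\rangle+\int|d\chi|_\gamma^2|\psi|^2d\mu_k$$
shows that $\chi\psi$ stays bounded in $Q_0$ as $\varepsilon\to0$. Since $\chi\psi\to\psi$ in $L^2$, weak compactness gives $\psi\in Q_0$. ∎

**The case $\sigma\ge1$.** We have $2\Theta(c_i)\ge\nu-k\delta/2$. By (10), $\|m(x)\|\le C\prod a_i^{\nu-k\delta/2}$ on bounded sets. By (1), it follows that $\|m\|\,d\mu_k\le C\prod a_i^{\sigma-1}da\,d\kappa$ there. So Lemma 3 applies to every $[\phi]$ with $\phi\in C_c^\infty(V,F)$, and $Q_0=Q$.

**The case $\sigma<1$.** Here $k=\rho$. Choose a point $x_0$ with eigenvalues $a_1>\dots>a_\rho=0$. Near $x_0$ in $V$, write $x=\kappa(x)\sum a_i(x)c_i$ with $\kappa$ and $a_i$ smooth. Put $a=a_\rho$; its Euclidean gradient is $c(x)=\kappa(x)c_\rho$.

Let $\phi=\zeta\,\tau(\kappa(x))f$, where $f$ is as in (11) and $\zeta$ is a bump function at $x_0$. Then $2\tau(L_{c(x)})\phi=\nu\phi$. In local coordinates $(a,y)$, formulas (1) and (11) give
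$$|[\phi]|^2d\mu_\rho=a^{\sigma-1}\beta(a,y)\,da\,dy,$$
where $\beta$ is smooth and compactly supported, and $\int\beta(0,y)\,dy>0$.

For a function $q(a)$, formula (1) gives
$$\Box_0q=-aq''-\tfrac\delta2q'+aq'\sum_{i<\rho}\frac{\delta}{a_i-a}.$$
By (14), the other terms of $[\mathcal B,q]\phi$ are $-2aq'\partial_{c(x)}\phi$ and $-2q'\Theta(c(x))\phi=-(\nu-\rho\delta/2)q'\phi$. Hence
$$[\mathcal B,q]\phi=-(aq''+\sigma q')\phi+aq'\phi_1,\tag{16}$$
with $\phi_1\in C_c^\infty(V,F)$ independent of $q$.

Put $\psi=a^{1-\sigma}\phi$. The first term on the right of (16) vanishes for $q=a^{1-\sigma}$, so $\mathcal B\psi\in L^2$. By Lemma 3, $\psi\in Q_0$.

Suppose $Q_0=Q$. Approximating $\phi$ in $Q$ by compactly supported sections then gives $\langle\mathcal B\psi,\phi\rangle=\langle\psi,\mathcal B\phi\rangle$. But with $q=\eta(a/\varepsilon)$, formula (16) gives
$$\langle\mathcal B\psi,q\phi\rangle-\langle\psi,q\mathcal B\phi\rangle=-\int(aq''+\sigma q')\beta\,da\,dy+O(\varepsilon)\longrightarrow(1-\sigma)\int\beta(0,y)\,dy\ne0,$$
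because $\int q'\,da=1$ and $\int aq''\,da=-1$. This contradiction completes the proof of (B). ∎

## 7. Positive energies

### Reduction to the half-line

Under the subalgebra $\mathfrak{sl}_2$ spanned by $X_e,Y_e,L_e$, the space $\mathcal H$ is an orthogonal sum of irreducible lowest weight representations. Their lowest $N$-eigenvalues $\lambda_j$ lie in $\{n_0,n_1,\dots\}$, and each $\mathcal H_I$ lies in finitely many summands. Write $\xi_j$ for the components of a vector $\xi$.

By (A) for $V=\mathbb R$, a summand with parameter $\lambda$ is $L^2(\mathbb R_+,dr/r)$, with
$$R=r,\qquad B=-r\partial_r^2+\frac{\lambda(\lambda-1)}r,\qquad D_s\xi(r)=\xi(r/s).$$
Its $N$-finite vectors are $r^\lambda e^{-r}\mathbb C[r]$.

The decomposition reduces $B$, $R$ and $N$. Therefore $\mathcal L=\bigoplus_jL^2(\mathbb R_+,dr)$ and $\mathbf H=\bigoplus_j\mathbf h_{\lambda_j}$, where $\mathbf h_\lambda$ is a self-adjoint realization of
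$$-\frac12\partial_r^2+\frac{\lambda(\lambda-1)}{2r^2}-\frac1r.$$
By Section 5, its domain contains $r^\lambda e^{-r/\lambda}$. This determines it. For $\lambda\ge\frac32$ the realization is unique. For $\lambda<\frac32$ the origin is a limit-circle endpoint, and one nonzero eigenfunction fixes the boundary condition. Thus $2\mathbf h_\lambda$ is the operator $H_{2,\lambda-1/2}$ of [DR].

Introduce the real-valued regular Coulomb function
$$W_\lambda(t,r)=\frac{e^{\pi t/2}|\Gamma(\lambda+it)|}{\sqrt{2\pi}\,\Gamma(2\lambda)}(2r)^\lambda e^{-ir}\,{}_1F_1(\lambda+it;2\lambda;2ir).$$
It solves the differential equation $TW_\lambda=tW_\lambda$. It is $O(\min(r^\lambda,1))$, locally uniformly in $t\in\mathbb R$. We use the classical Coulomb eigenfunction expansion ([DR, §3]; see also [BMM, §5.1]):

> For $\lambda>0$, the transform $\mathcal F\psi(p)=\int_0^\infty W_\lambda(1/p,pr)\psi(r)\,dr$ is a partial isometry onto $L^2(\mathbb R_+,dp)$. Its kernel is the closed span of the negative eigenspaces of $\mathbf h_\lambda$, and it carries $\mathbf h_\lambda$ to multiplication by $p^2/2$.

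Together with Section 5, this proves (C) and completes (D).

### The map $\Phi_+$

**Lemma 4.** *The transform $\tilde\xi(t)=\int_0^\infty W_\lambda(t,r)\xi(r)\,dr/r$, defined when $e^{r/2}\xi\in L^2(dr/r)$, extends to a unitary map $L^2(dr/r)\to L^2(\mathbb R)$. It carries $T$ to multiplication by $t$.*

*Proof.* The functions $\xi_\theta=r^\lambda e^{-r\cot\theta}$, $0<\theta<\pi/4$, span a dense subspace for the norm $\|e^{r/2}\xi\|$, and hence also in $L^2(dr/r)$. The Laplace transform of ${}_1F_1$ gives
$$\tilde\xi_\theta(t)=(2\pi)^{-1/2}\,2^\lambda(\sin\theta)^{2\lambda}\,|\Gamma(\lambda+it)|\,e^{(\pi/2-2\theta)t}.$$
We also have the classical integral
$$\frac1{2\pi}\int_{\mathbb R}|\Gamma(\lambda+it)|^2e^{(\pi-2\vartheta)t}dt=\frac{\Gamma(2\lambda)}{(2\sin\vartheta)^{2\lambda}}\qquad(0<\vartheta<\pi).$$
It yields
$$\langle\tilde\xi_\theta,\tilde\xi_{\theta'}\rangle=\Gamma(2\lambda)(\cot\theta+\cot\theta')^{-2\lambda}=\langle\xi_\theta,\xi_{\theta'}\rangle.$$
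Convergence in the weighted norm implies locally uniform convergence of transforms. So the transform is isometric on its stated domain. Its range is dense by uniqueness of the two-sided Laplace transform.

For $\xi\in r^\lambda e^{-r}\mathbb C[r]$, integration by parts gives $\widetilde{T\xi}=t\tilde\xi$, since the boundary term at $0$ is $O(r^{2\lambda})$. These analytic vectors form a core for $T$. ∎

For $\xi\in\mathcal H^+$, let $\Phi_+\xi$ be the vector orthogonal to the bound states with
$$\mathcal F(\Phi_+\xi)_j(p)=p^{-1}\tilde\xi_j(1/p).$$
The substitution $t=1/p$ shows that $\Phi_+$ is unitary onto the orthogonal complement of the bound states. It also shows that $\Phi_+^{-1}\mathbf H\Phi_+=\frac12T^{-2}$.

### The Lenz vector

For $\phi\in C_c^\infty(\mathcal C_k,\mathcal E)$ and $\xi\in\mathcal H_{\rm fin}$, put
$$\varrho_t(\phi,\xi)=\sum_j\overline{\tilde\phi_j(t)}\,\tilde\xi_j(t).$$
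The sum is finite. Each $\phi_j$ has compact support in $(0,\infty)$, because the projections onto the summands commute with $R$. So $\varrho_t$ is continuous in $t$. It is the density of the spectral measure of $T$ for the pair $(\phi,\xi)$. Since $T_u$ commutes strongly with $T$, for every $t$ we have
$$\varrho_t(T_u\phi,\xi)=\varrho_t(\phi,T_u\xi),\qquad\varrho_t((T-t)\phi,\xi)=0.\tag{17}$$

From the definitions, $\mathcal F\phi_j(1/t)$ is the value at $t$ of the transform in Lemma 4 applied to $D_t^{-1}R\phi_j$. Hence, for $q\in C_c(0,\infty)$,
$$\langle\phi,\Phi_+q(T)\xi\rangle_{\mathcal L}=\int_0^\infty q(t)\,\varrho_t(D_t^{-1}R\phi,\xi)\,\frac{dt}t.\tag{18}$$
This formula shows that $\Phi_+$ is $K$-equivariant. So is $\Phi_-$, by its definition.

Since $[B_u,R]=[B,R_u]$, for every real $E$ we have
$$RA_u=(\tfrac12B_u-ER_u)R-(\tfrac12B-ER-1)R_u.$$
Take $E=1/(2t^2)$. By (4),
$$D_t^{-1}RA_u\phi=t^{-1}T_uD_t^{-1}R\phi-t^{-1}(T-t)D_t^{-1}R_u\phi.\tag{19}$$
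Now (17), (18) and (19) give
$$\langle A_u\phi,\Phi_+q(T)\xi\rangle_{\mathcal L}=\langle\phi,\Phi_+T^{-1}T_u\,q(T)\xi\rangle_{\mathcal L}.$$
For $E=-1/(2t^2)$, identity (19) holds with $N_u,N$ in place of $T_u,T$. Pair that identity, at $t=n_I$, with $\xi\in\mathcal H_I$. This gives
$$\langle A_u\phi,\Phi_-\xi\rangle_{\mathcal L}=\langle\phi,\Phi_-N^{-1}N_u\xi\rangle_{\mathcal L}.$$

The space $\mathcal H_{\rm fin}$ is a core for $N^{-1}N_u$. By Nelson's analytic vector theorem it is also a core for $T_u$, so the vectors $q(T)\xi$ span a core for $T^{-1}T_u$ on $\mathcal H^+$. Thus $\langle A_u\phi,\psi\rangle_{\mathcal L}=\langle\phi,\mathbf A_u\psi\rangle_{\mathcal L}$ for all $\psi$ in a core of the self-adjoint operator $\mathbf A_u$. It follows that $\phi\in\operatorname{Dom}\mathbf A_u$ and $\mathbf A_u\phi=A_u\phi$.

Finally, $\Phi$ identifies $|2\mathbf H|^{-1/2}\mathbf A_u$ with $N_u\oplus T_u$. The required group representations come from the restrictions of $\Pi$ to the corresponding analytic subgroups of $G$. This proves (E) and completes the proof of the Theorem. ∎

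## 8. Exceptional magnetic Kepler problems

**Corollary.** *Let $V=\mathrm{Herm}_3(\mathbb O)$ and $j\ge1$. There is a Kepler problem as in the Theorem on the 26-dimensional cone $\mathcal C_2$ whose fibre is the space of spherical harmonics of degree $j$ on $S^8$. Its connection is not flat, and its eigenvalues are*
$$-\frac1{2(I+12+j)^2},\qquad I=0,1,2,\dots$$

*Proof.* We find the representations inside $\Pi_4\otimes\Pi_4=L^2(\mathcal C_1\times\mathcal C_1)$, following the idea of Dvorsky and Sahi [DS].

By (3), $e^rE^-_ue^{-r}=\frac12\mathcal B_u$ on each factor. For $v\in\mathcal C_1$ we have $\{vuv\}=(u,v)v$. So $\mathcal B_u$ acts on functions of $s=(y,v)$ as $-(u,v)(s\partial_s^2+4\partial_s)$. Put $s'=(y',v)$ and
$$p_v(y,y')=(s+s')^j\,C_j^{7/2}\Big(\frac{s-s'}{s+s'}\Big).$$
By Gegenbauer's equation, $e^{-r(y)-r(y')}p_v$ is killed by every $E_u^-$.

The span of these vectors is an equivariant image of the span of the $v^{\otimes j}$, which is the irreducible $j$-th Cartan power of $V_{\mathbb C}$. It therefore generates an irreducible lowest weight subrepresentation. Here $\tau(L_u)$ is the natural action on the Cartan power plus $4\operatorname{tr}u$. Hence $n_0=12+j$, $\nu=8$ and $k=2$.

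The spectral variable is $x=y+y'$, and $\mu_1*\mu_1$ is a multiple of $\mu_2$. Over an idempotent $c$ of rank two, the fibre of the addition map is the sphere $S^8$ of primitive idempotents of $V_c=\ker(L_c-1)$. By equivariance, its conditional measure is rotation invariant. So the form $m(c)$ is a multiple of $\int_{S^8}|p(y,c-y)|^2dy$.

The Peirce projection of $v$ to $V_c$ has rank at most one. Thus $p_v$ restricts to a multiple of a zonal harmonic of degree $j$, and every pole occurs. This identifies $\mathcal E_c$.

For $u,v\in V_c$, the vector field of $[L_u,L_v]$ vanishes at $c$. By the construction in Section 4, the curvature at $c$ on the pair $(u,v)$ is then, up to sign, the action of $[L_u,L_v]$ on $\mathcal E_c$. These elements span $\mathfrak{so}(9)$, which acts nontrivially for $j\ge1$. ∎
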